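# Quantum Lévy Processes at Finite Temperature and Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free particle coupled to a parametric random-matrix background is solved in the limit of large matrices, with no weak-coupling, high-temperature or Markov approximation. The Lévy stable law of Kusnezov, Bulgac and Do Dang is recovered when the band width and the temperature are infinite. When both are finite, we prove that the motion is ultimately diffusive for every index $0<\alpha\le2$, every coupling strength and every dimension, and we give a formula for the diffusion constant. The momentum thermalizes, and for $\alpha<2$ its distribution has the tail $|p|^{-d-\alpha-4}$. Weak coupling leads to a fractional Kramers equation with nonnegative rates and Maxwell equilibrium. The earlier high-temperature equation is shown to violate positivity.

---

Transport through a chaotic medium is often controlled by rare, large events. Its statistics are then those of the Lévy stable laws, with characteristic function $\exp(-A|q|^\alpha)$ and $0<\alpha\le2$ [1]. Kinetic equations with fractional derivatives describe such motion, but they are usually postulated. It is then hard to decide how friction and thermal equilibrium should enter, and different prescriptions give different long-time behavior [2–4]. A Hamiltonian model leaves no such freedom.

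Kusnezov, Bulgac and Do Dang [5] proposed such a model: a particle coupled to a banded random matrix which depends on the particle's position. They used a Markovian master equation, at weak coupling and to first order in the inverse temperature $\beta$. They found a Lévy law at $\beta=0$ and obtained a fractional Kramers equation. For $\beta>0$ the case $\alpha=2$ was known to give Brownian motion [6,7], and they left general $\alpha$ open. Lutz [3] observed that their mean friction force diverges for $\alpha<2$. From an assumed Lévy force he derived another equation, in which the position remains a Lévy flight. Lévy laws also appear in Markovian theories of decoherence [8]. On the rigorous side, a random-matrix bath has been treated for a two-level system [9], and diffusion has been proved for a lattice particle weakly coupled to bosons [10].

Here we settle the finite-temperature problem for the Hamiltonian of Ref. [5] itself, at any coupling. The Lévy law turns out to be a transient, while its index survives in the equilibrium state.

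We set $\hbar=M=1$ and write $e_p=p^2/2$. The particle moves in $\mathbb R^d$, $d\ge1$, with Hamiltonian

$$H_{ij}=\left(P^2/2+\varepsilon_i\right)\delta_{ij}+h_{ij}(X).\tag{1}$$

The $N$ background levels have density $\varrho(\varepsilon)=\varrho_0e^{\beta\varepsilon}$; that is, $\int_0^{\varepsilon_j}\varrho=j$, with $|\varepsilon_j|\le\varepsilon_{\max}$. The real symmetric matrix $h(X)$ is Gaussian, with mean zero and covariance [5,6]

$$\begin{aligned}\langle h_{ij}(X)h_{kl}(Y)\rangle&=\mathcal G_{ij}\,G(X-Y)\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\\ \mathcal G_{ij}&=\frac{\Gamma\,e^{-(\varepsilon_i-\varepsilon_j)^2/2\kappa^2}}{2\pi\sqrt{\varrho(\varepsilon_i)\varrho(\varepsilon_j)}}.\end{aligned}\tag{2}$$

Here $\Gamma$ is the spreading width and $\kappa$ the band width. The short-distance form $1-|X/X_0|^\alpha$ of Ref. [5] is completed to the covariance

$$G(X)=e^{-|X/X_0|^\alpha}=\int m(k)e^{ik\cdot X}dk .\tag{3}$$

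The stable density $m$ is radial, smooth and strictly positive. Its gradient is integrable, and $m\le C(1+|k|)^{-d-\alpha}$. For $\alpha<2$ one has $m\sim c|k|^{-d-\alpha}$ [11]. Throughout, $C$ and $c$ are positive constants which may depend on the parameters.

The background starts in the level $\varepsilon_0=0$. By $N\to\infty$ we mean $\varepsilon_{\max}\to\infty$ and $\varrho(-\varepsilon_{\max})\to\infty$. We denote by $\rho(t)$ the limit of the averaged reduced density matrix.

Our main result is the following. *Let $\Gamma,\kappa,X_0,\beta$ be any positive numbers and $0<\alpha\le2$. There are a constant $0<D<\infty$ and a probability density $f_\beta$ such that, for every initial density matrix and every bounded measurable $F$,*

$$\lim_{t\to\infty,\;q\to0}\Big\{\mathrm{Tr}\big[\rho(t)F(P)e^{-iq\cdot X}\big]-e^{-Dq^2t}\int Ff_\beta\,dp\Big\}=0 .\tag{4}$$

*No relation between $q$ and $t$ is assumed, and $q=0$ is allowed. For $\alpha<2$ and $|p|\to\infty$,*

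$$f_\beta(p)\sim\frac{4w^2m(p)}{|p|^4},\qquad w^2=\frac{\Gamma\kappa}{\sqrt{2\pi}}\,e^{\beta^2\kappa^2/8}.\tag{5}$$

Thus $X/\sqrt t$ becomes Gaussian, with variance $2D$ per component, and the momentum relaxes to $f_\beta$. Formulas for $f_\beta$ and $D$ are given in Eqs. (15) and (29). We first solve the model and recover the Lévy law. We then establish a spectral gap for its ladder operator and deduce (4) and (5).

To take the limit $N\to\infty$, let $y=(k,\omega)$ be the momentum and energy given to the background in one collision, and put

$$K(y)=m(k)J(\omega)=e^{\beta\omega/2}K_0(y),\qquad J(\omega)=\frac{\Gamma}{2\pi}e^{\beta\omega/2-\omega^2/2\kappa^2}.\tag{6}$$

Then $K_0$ is even, $\int K=w^2$, and $\mathcal G_{ij}=J(\varepsilon_j-\varepsilon_i)/\varrho(\varepsilon_j)$.

Expand the expectation of a bounded particle observable in $h$ and apply Wick's theorem. By (3), each contraction acts on the particle as an average of unitary operators. At order $2n$, each of the $2^n(2n-1)!!$ contraction patterns turns the free level indices into a connected rooted graph with $n$ edges. We have $\sum_j\mathcal G_{ij}\le C$ and $\max\mathcal G_{ij}\to0$. Summing along a spanning tree therefore bounds the entire order by $(Ct^2)^n/n!$, and shows that graphs with a cycle vanish in the limit. The same estimate controls the Duhamel remainder. (One may first confine $h$ to a box in $X$, since the bounds do not depend on the box.)

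The surviving trees are the noncrossing pairings. Their level sums are Riemann sums for integrals with weight $K$. This reduction is familiar [6,12], as is its representation on a full Fock space [13]. In the present case the limiting series is the Dyson series of

$$(H\Psi)_n=(e_{p_n}+\Omega_n)\Psi_n+\Psi_{n-1}+\int K(y_{n+1})\Psi_{n+1}\,dy_{n+1},\tag{7}$$

with $\Psi_{-1}=0$. The amplitude $\Psi_n(p_0;y_1,\dots,y_n)$ is square integrable with weight $\prod_jK(y_j)$. The particle has momentum $p_n=p_0-k_1-\dots-k_n$ and position $X=i\nabla_{p_0}$. The background has energy $\Omega_n=\omega_1+\dots+\omega_n$. The last two terms of (7) have norm at most $2w$, so $H$ is self-adjoint.

By linearity and unitarity it suffices to treat a pure initial state $u(p)\in C_c^\infty$. Then $\Psi_0(0)=u$, and the other components vanish at $t=0$.

The variable $p_0$ is conserved. Let $A(p,dE)$ be the spectral measure of the $n=0$ state at $p_0=p$. It has mean $e_p$ and variance $w^2$. Write $a(p,t)=\int e^{-iEt}A(p,dE)$ and $g(p,z)=\int A(p,dE)/(z-E)$. Equation (7) describes hopping on a tree in which every branch is a shifted copy of the whole. Eliminating the branches gives, for $\mathrm{Im}\,z>0$,

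$$g=\frac1{z-e_p-\Sigma},\qquad \Sigma=K*g=-i\int_0^\infty e^{izt}\hat J(t)\,(m*a)(p,t)\,dt,\tag{8}$$

where $\hat J(t)=\int Je^{-i\omega t}d\omega$ has modulus $w^2e^{-\kappa^2t^2/2}$. Substitution in (7) then verifies the exact solution

$$\int_0^\infty e^{izt}\Psi_n(t)\,dt=i\,u(p_0)\prod_{j=0}^ng(p_j,z-\Omega_j).\tag{9}$$

Since $|a|\le1$, we have $|\Sigma|\le\sigma\equiv\frac12\Gamma e^{\beta^2\kappa^2/8}$.

The Lévy process appears when $\kappa\to\infty$ and $\beta\kappa\to0$ at fixed $t$. The bound $|a-e^{-ie_pt}|\le w^2t^2/2$ and Eq. (8) give $\Sigma\to-i\Gamma/2$. We invert (9) on the line $\mathrm{Im}\,z=1$, where the integrand differs from its limit by $O(|z|^{-2})$. This gives, pointwise,

$$\Psi_n(t)\to(-i)^nu(p_0)e^{-\Gamma t/2}\int_{0<t_1<\dots<t_n<t}e^{-i\sum_j(e_{p_j}+\Omega_j)(t_{j+1}-t_j)}\,d^nt,$$

with $t_0=0$ and $t_{n+1}=t$. The weight $K$ tends to $\Gamma m/2\pi$. Plancherel's theorem in the $\omega_j$ shows that the limit has squared norm $e^{-\Gamma t}(\Gamma t)^n/n!$. These numbers add up to one, so $\Psi_n\prod_j\sqrt{K(y_j)}$ converges in norm, and $\rho(t)$ in trace norm. The limit is free motion interrupted at Poisson times by kicks of law $m$. Hence

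$$\mathrm{Tr}[\rho(t)e^{-iq\cdot X}]\to\mathrm{Tr}[\rho(0)e^{-iq\cdot(X+Pt)}]\exp\Big\{-\Gamma\int_0^t[1-G(qs)]\,ds\Big\}.\tag{10}$$

Now set $q=\xi/\ell(t)$, where $\ell^\alpha=\Gamma t^{\alpha+1}/[(\alpha+1)X_0^\alpha]$. As $t\to\infty$ we have $qt\to0$, and the right side tends to $e^{-|\xi|^\alpha}$. This is the stable law of Ref. [5]. It holds also for $\alpha<1$, where a Gaussian was expected, because $\ell\propto t^{1+1/\alpha}$ always outgrows the free width of the packet. Comparison with (4) shows that the wide-band and long-time limits do not commute.

From here on $\kappa$ and $\beta$ are finite and positive. We need three properties of $A$: regularity, exponential moments, and the behavior at large momentum.

By (8), $\Sigma$ and its first derivatives are bounded and continuous for $\mathrm{Im}\,z\ge0$. At a real point $x=(p,E)$ the width $\gamma=-\mathrm{Im}\,\Sigma=\pi K*A$ is strictly positive. So $g$ is $C^1$ up to the real axis, $A$ has a density, and

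$$\pi A=\gamma|g|^2,\qquad\gamma=K*(\gamma|g|^2).\tag{11}$$

The other two properties come from the Dyson series

$$a(p,t)=\sum_n(-1)^n\sum_{\rm pairings}\int ds\int\prod_{j=1}^n\hat J(t_j)m(k_j)\,dk_j\;e^{-i\sum_ls_le_{p-\bar k_l}} .\tag{12}$$

There are at most $4^n$ noncrossing pairings. The intervals between vertices satisfy $s_0+\dots+s_{2n}=t$. Pair $j$ stays open for a time $t_j$, and $\bar k_l$ is the sum of the momenta open during interval $l$.

At imaginary time $t=-ib$, $b>0$, all terms are positive. Each factor $\hat J$ is bounded by a constant $c_b$. Convexity gives $\sum_ls_le_{p-\bar k_l}\ge be_{p-\bar k}$, with $\bar k$ independent of $p$. The sum is therefore at most $\cosh(2b\sqrt{c_b})$, and its $p$ integral is at most $(2\pi/b)^{d/2}$ times this bound. To justify the use of imaginary time, cut off $n$ and the $|\omega_j|$, so that $H$ is bounded below. The spectral measures converge weakly as the cutoff is removed, by (12), and Fatou's lemma applies. Thus

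$$Z_b(p)=\int A(p,E)e^{-bE}dE\quad\text{is bounded and integrable for every }b>0 .\tag{13}$$

Since $\gamma=\pi K*A$, it follows that

$$\int(\gamma+|\nabla\gamma|)\,e^{-bE}dx<\infty .\tag{14}$$

We can now define the equilibrium state:

$$Z=\int Z_\beta\,dp,\qquad f_\beta=\frac{Z_\beta}{Z},\qquad\langle\theta\rangle_\beta=\frac1Z\int\theta Ae^{-\beta E}dx.\tag{15}$$

At real times, the terms of $e^{ie_pt}a(p,t)$ depend on $p$ only through $\exp(ip\cdot\sum_jt_jk_j)$. The Riemann–Lebesgue lemma and dominated convergence give $e^{ie_pt}a\to1$ as $|p|\to\infty$. Hence $A(p,e_p+\cdot)$ tends weakly to a delta function.

Let $S_R$ be the shell $|E-e_p|\le R$, and let $m_*$ be the integral of $m$ over a hyperplane through the origin, with $m_*=m(0)$ if $d=1$. We claim that, for $|p|\to\infty$ within $S_R$,

$$\liminf|p|\gamma(x)\ge\pi m_*\!\int K,\qquad\limsup|p|\int_{S_R}K_0(x-x')A(x')\,dx'\le m_*\!\int K_0 .\tag{16}$$

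To see this, take a sequence with $E-e_p\to v$. Write $e_{p'}=e_p-\omega$ and $dp'=d\omega\,dS/|p'|$, where $dS$ is the area element of the sphere. A sphere has area at most $Cr^{d-1}$ inside any ball of radius $r$. By the decay of $m$, the integral $\int m(p-p')\,dS$ is therefore uniformly bounded, and at fixed $\omega$ it tends to $m_*$. Also $\int J(E-E')A(p',E')\,dE'\to J(v+\omega)$. Fatou's lemma gives the first inequality.

In the second, the energy factor of $K_0$ is at most $Ce^{-\omega^2/4\kappa^2}$. Dominated convergence applies for $|p'|\ge|p|/2$, and the remaining region contributes at most $C|p|e^{-c|p|^4}$. This proves (16). In particular, $|g|\le1/\gamma\le C(1+|p|)$ on $S_R$.

We come to the central step. Let $\mathcal K$ be convolution with $K_0$ on $L^2(\mathbb R^{d+1})$. Its Fourier multiplier is $G$ times a Gaussian, which is positive and rapidly decreasing. Define

$$B=g\,\mathcal K^{1/2},\qquad\eta=\gamma e^{-\beta E/2},\qquad\mathcal N^2=\|g\eta\|^2=\pi\int\gamma Ae^{-\beta E}dx<\infty .\tag{17}$$

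Equation (11) says that $\eta=\mathcal K(|g|^2\eta)$. The symmetric, strictly positive kernel $|g|\mathcal K|g|$ thus has the positive eigenfunction $|g|\eta$, with eigenvalue one. Schur's test shows that its norm is one, and the Perron–Frobenius theorem shows that the eigenvalue is simple. This operator is unitarily equivalent to $BB^*$. So $\|B\|=1$, and the unit vectors

$$\psi=\frac{g\eta}{\mathcal N},\qquad\phi=\frac{\pi}{\mathcal N}\mathcal K^{1/2}\big(Ae^{-\beta E/2}\big)\tag{18}$$

satisfy $B\phi=\psi$ and $B^*\psi=\phi$. Both are even in $p$, and $\phi$ is real.

To show that the eigenvalue is isolated, we split $g$ into three parts.

1. Outside $S_R$ we have $|g|\le1/(R-\sigma)$. This part of $B$ has norm at most $w/(R-\sigma)$.
2. The part on $S_R\cap\{|p|\le p_*\}$ is Hilbert–Schmidt.
3. On $S_R\cap\{|p|>p_*\}$ we apply Schur's test with the function $|g|\gamma$. The squared norm of this part is at most the supremum there of $\pi\gamma(x)^{-1}\int_{S_R}K_0(x-x')A(x')\,dx'$. By (16), its upper limit as $p_*\to\infty$ is at most $\int K_0/\int K=e^{-\beta^2\kappa^2/8}$.

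For large $R$ and $p_*$, then, $B$ is a compact operator plus one of norm less than one. Hence there is a $\delta>0$ with

$$1-B^*B\ge\delta\,\big(1-|\phi\rangle\langle\phi|\big).\tag{19}$$

No smallness of $\Gamma$ has been used. The gap comes from $\beta\kappa>0$: a fast particle loses on average the energy $\beta\kappa^2/2$ per collision.

We also need the gradients of $\phi$ and $\psi$ to be square integrable. For $\phi$ this follows from (18), since $Ae^{-\beta E/2}$ is integrable and the multiplier decreases rapidly. For $\psi$ we use $|\nabla g|\le C(1+|p|)|g|^2$ and fix $R>2\sigma$. On $S_R$, $|\nabla\psi|^2$ is bounded by a polynomial times $e^{-\beta e_p}$. Outside $S_R$ we have $|g|\le C/(1+|E-e_p|)$ and $p^2\le2|E|+2|E-e_p|$. Therefore $|\nabla\psi|^2\le C[(1+|E|)\gamma+|\nabla\gamma|]e^{-\beta E}$, which is integrable by (14).

We now express the dynamics through $B$. The weights $e^{\pm\beta E/2}$ are unbounded, so we introduce cutoffs, to be removed at the end. Let $\chi(E)$ and $\theta(x)=\theta_1(p)\theta_2(E)$ be smooth, compactly supported functions with values in $[0,1]$. With $x_j=(p_j,E_0-\Omega_j)$, put

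$$\Psi^\theta_n(t)=\frac{i\,u(p_0)}{2\pi}\int dE_0\,e^{-iE_0t}\chi(E_0)\theta(x_n)\prod_{j=0}^ng(x_j).\tag{20}$$

Let $\Psi^1$ be the same expression with $\theta$ replaced by $1$. Writing $\chi(E)=\int\check\chi(s)e^{iEs}ds$, we find from (9)

$$\Psi^1(t)=\int_{s<t}\check\chi(s)\Psi(t-s)\,ds,\qquad\Psi^\theta(t)=\theta_1(P)\int\check\theta_2(s)e^{-i\Omega s}\Psi^1(t-s)\,ds .$$

Both vectors are bounded in norm uniformly in $t$. Moreover, $\|\Psi^1(t)-\chi(H)\Psi(t)\|\to0$ as $t\to\infty$.

For $\theta'=\theta$ or $\theta'=1$, consider $I(q,t)=\langle\Psi^{\theta'}(t),F(P)e^{-iq\cdot X}\Psi^\theta(t)\rangle$. Let $\nu$ be the difference of the two energies $E_0$. Put $Q=(q,\nu)$, $(U_Qf)(x)=f(x+Q)$ and $L_Q(x)=\overline{g(x)}g(x+Q)$. Define

$$\begin{aligned}T_Q&=\mathcal K^{1/2}L_Q\mathcal K^{1/2}=B^*U_QBU_{-Q},\\ v_Q&=\mathcal K^{1/2}\big[\overline{u(p)}u(p+q)\chi(E)\chi(E+\nu)e^{\beta E/2}L_Q\big],\\ \overline{v'_Q}&=\mathcal K^{1/2}\big[F(p)\theta'(x)\theta(x+Q)e^{-\beta E/2}L_Q\big].\end{aligned}\tag{21}$$

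The vectors $v_Q$ and $v'_Q$ are locally Lipschitz functions of $Q$ in $L^2$, and $T_Q$ is strongly continuous. Since $\prod_jK(y_j)=e^{\beta\Omega_n/2}\prod_jK_0(y_j)$, the sector $n\ge1$ contributes $\int d\nu\,e^{-i\nu t}\langle v'_Q,T_Q^{n-1}v_Q\rangle/4\pi^2$ to $I$. The multiple integrals converge absolutely, because $|g|\mathcal K^{1/2}$ also has norm one.

For a unit vector $f$ we have $|\langle f,T_Qf\rangle|\le\frac12\|Bf\|^2+\frac12\|BU_{-Q}f\|^2$. Equation (19) therefore gives

$$\begin{aligned}|\langle f,T_Qf\rangle|&\le1-\delta+\tfrac\delta2\big(|\langle\phi,f\rangle|^2+|\langle U_Q\phi,f\rangle|^2\big)\\&\le1-\tfrac\delta2\big(1-|\langle\phi,U_Q\phi\rangle|\big).\end{aligned}\tag{22}$$

The last bound is less than one for $Q\ne0$. An operator whose numerical radius is at most $r$ obeys $\|T^n\|\le2r^n$ [14]. So for $q\ne0$ the ladder can be summed:

$$I(q,t)=\int d\nu\,e^{-i\nu t}\Phi(Q),\qquad\Phi=\Phi_0+\frac{\langle v'_Q,(1-T_Q)^{-1}v_Q\rangle}{4\pi^2}.\tag{23}$$

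The term $\Phi_0$ from $n=0$ is continuous, and $\Phi$ vanishes outside a fixed interval of $\nu$.

We isolate the singularity at $Q=0$ with a Schur complement, a device used for Markovian random potentials in Ref. [15]. Let $\mathcal R_Q$ be the inverse of $1-T_Q$ compressed to $\phi^\perp$, extended by zero on $\phi$. The first line of (22) gives $\|\mathcal R_Q\|\le2/\delta$, so $\mathcal R_Q$ is strongly continuous. Block inversion gives

$$\begin{aligned}(1-T_Q)^{-1}&=\mathcal R_Q+\lambda^{-1}\,\big|\phi+\mathcal R_Q(T_Q-1)\phi\big\rangle\big\langle\phi+\mathcal R_Q^*(T_Q^*-1)\phi\big|,\\ \lambda(Q)&=1-\langle\phi,T_Q\phi\rangle-\big\langle(T_Q^*-1)\phi,\mathcal R_Q(T_Q-1)\phi\big\rangle .\end{aligned}\tag{24}$$

One derivative of $\phi$ and $\psi$ is enough to expand $\lambda$ to second order. The reason is the identity

$$\langle\phi,T_Q\phi\rangle=\langle\psi,U_Q\psi\rangle+\langle\phi,U_{-Q}\phi\rangle-1+\big\langle(U_{-Q}-1)\psi,B(U_{-Q}-1)\phi\big\rangle,$$

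whose first two terms are characteristic functions with finite second moments. Write $\partial=Q\cdot\nabla_x$ and $\zeta=B^*\partial\psi-\partial\phi$. Up to $o(|Q|)$, we have $(T_Q^*-1)\phi=-\zeta$ and $(T_Q-1)\phi=\zeta+(1-T_0)\partial\phi$. Using $\partial\phi\perp\phi$ and parity in $p$, we obtain

$$\lambda=-i\tau\nu+\tfrac12\|\partial\psi\|^2-\tfrac12\|\partial\phi\|^2+\langle\zeta,\mathcal R_0\zeta\rangle+o(|Q|^2),\tag{25}$$

where $\tau=\mathrm{Im}\langle\psi,\partial_E\psi\rangle$.

The constant $\tau$ is fixed by a Ward identity of the type in Ref. [16]. With a dot denoting $\partial_E$, we have $\dot g=-g^2(1-\dot\Sigma)$ and $\bar g-g=2i\gamma|g|^2$. These imply $2\gamma\,\mathrm{Im}(\bar g\dot g)=(1-\mathrm{Re}\,\dot\Sigma)|g|^2+\mathrm{Re}\,\dot g$. Hence

$$2\mathcal N^2\tau=\int e^{-\beta E}\big[\pi A-\pi A\,\mathrm{Re}\,\dot\Sigma+\gamma\,\mathrm{Re}\,\dot g\big]dx .\tag{26}$$

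Here $\dot\Sigma=K*\dot g$ and $\gamma=\pi K*A$, while $e^{-\beta E}K(x-x')$ is symmetric in $x$ and $x'$. The last two terms therefore cancel. Fubini's theorem applies because $\gamma|\dot g|\le CA$. We are left with

$$\tau=\frac{\pi Z}{2\mathcal N^2}=\frac1{2\langle\gamma\rangle_\beta},\tag{27}$$

the mean time between collisions. By rotational symmetry, (25) takes the form

$$\lambda=\tau(Dq^2-i\nu)+o(1)\,q^2+O(|\nu||Q|)\qquad(Q\to0).\tag{28}$$

With $\partial_1=\partial/\partial p^{1}$ along any fixed axis and $\zeta_1=B^*\partial_1\psi-\partial_1\phi$, the diffusion constant is

$$D=\langle\gamma\rangle_\beta\Big[\|\partial_1\psi\|^2-\|\partial_1\phi\|^2+2\big\langle\zeta_1,(1-B^*B)^{-1}\zeta_1\big\rangle\Big].\tag{29}$$

It is finite by (19), since $\zeta_1$ is odd in $p$. To see that it is positive, note that $\lambda=\langle f,(1-T_Q)f\rangle$ for $f=\phi+\mathcal R_Q(T_Q-1)\phi$, and that $\|f\|\ge1$. Equation (22) then gives $\tau D\ge\frac\delta4\|\partial_1\phi\|^2>0$.

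The residue follows from $\mathcal K^{1/2}\phi=\eta/\mathcal N$:

$$\langle\phi,v_0\rangle=\frac\pi{\mathcal N}\|\chi(H)\Psi(0)\|^2,\qquad\langle v'_0,\phi\rangle=\frac{\pi Z}{\mathcal N}\langle F\theta\theta'\rangle_\beta .$$

Put $c_0=\|\chi(H)\Psi(0)\|^2\langle F\theta\theta'\rangle_\beta$. Equations (23)–(28) give, for small $Q$,

$$\left|\Phi(Q)-\frac{c_0}{2\pi(Dq^2-i\nu)}\right|\le C\left[1+\frac{|q|}{q^2+|\nu|}+\frac{o(1)\,q^2}{(q^2+|\nu|)^2}\right].\tag{30}$$

The integral of the right side over $|\nu|<\nu_0$ vanishes when first $q\to0$ and then $\nu_0\to0$. For $|\nu|\ge\nu_0$, Eq. (22) and strong continuity show that $\Phi(q,\cdot)$ converges in $L^1$ as $q\to0$. By the Riemann–Lebesgue lemma, this range contributes nothing when $q\to0$ and $t\to\infty$. The pole term contributes $O(1/\nu_0t)$ from the same range, and its integral against $e^{-i\nu t}$ over all $\nu$ is $c_0e^{-Dq^2t}$. Therefore

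$$I(q,t)-c_0e^{-Dq^2t}\to0\qquad(q\to0,\ t\to\infty).\tag{31}$$

Continuity of $I$ in $q$ at fixed $t$ extends this to $q=0$.

To remove the cutoffs, apply (31) with $q=0$, $F=1$ and both choices of $\theta'$. This gives $\|\Psi^\theta-\Psi^1\|^2\to\|\chi(H)\Psi(0)\|^2\langle(1-\theta)^2\rangle_\beta$, and so

$$\limsup_{t\to\infty}\|\Psi^\theta(t)-\Psi(t)\|\le\|(1-\chi(H))\Psi(0)\|+\langle(1-\theta)^2\rangle_\beta^{1/2}.$$

As $\chi$ and $\theta$ increase to one, the right side vanishes and $c_0\to\int Ff_\beta\,dp$. This proves (4).

Although the position forgets the Lévy law, the momentum does not. Let $\alpha<2$. From (11) and $J(\omega)e^{-\beta\omega}=J(-\omega)$ we have

$$f_\beta(p)=\frac1{\pi Z}\int|g|^2\gamma e^{-\beta E}dE,\qquad\frac1{\pi Z}\int\gamma e^{-\beta E}dE=w^2(m*f_\beta)(p).$$

As $|p|\to\infty$ at fixed $E$ and $p'$, both $e_p^2|g|^2$ and $m(p-p')/m(p)$ tend to one. Inserting $\gamma=\pi K*A$ and using Fatou's lemma gives $\liminf e_p^2f_\beta/m\ge w^2$.

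For the converse, split the integral at $E=\epsilon e_p$, with $0<\epsilon<1$. For large $p$,

$$f_\beta(p)\le Z^{-1}e^{-\beta\epsilon e_p}+\frac{w^2(m*f_\beta)(p)}{[(1-\epsilon)e_p-\sigma]^2}.\tag{32}$$

Since $f_\beta$ is bounded, this implies $f_\beta\le Cm+\frac12m*f_\beta$ everywhere. Stable scaling gives $m^{*j}\le Cjm$ for the $j$-fold convolution, so iteration yields $f_\beta\le Cm$. Equation (32) improves this to $f_\beta=o(m)$. Splitting $\int m(p-p')f_\beta(p')\,dp'$ at $|p'|=|p|/2$ now shows that $m*f_\beta\sim m$. Letting $\epsilon\to0$ in (32) proves (5).

The equilibrium moments of $|P|$ are thus finite exactly for orders below $\alpha+4$. Power-law tails caused by collisional broadening were first noted by Galitskii and Yakimets [17]. Equation (5) gives the tail of the present model exactly, at any coupling.

We turn to the kinetic equation. The master equation of Ref. [5] cannot describe the regime $\alpha<2$, $\beta>0$, for the following reason. Take $d=1$, no external potential, and $\Lambda=\Gamma/X_0^\alpha$. Its Eq. (13) implies that the characteristic function $\hat f(s,t)$ of the momentum obeys

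$$\partial_t\hat f=-\gamma_\alpha\,\mathrm{sgn}(s)|s|^{\alpha-1}\partial_s\hat f-\Lambda|s|^\alpha\hat f,\qquad\gamma_\alpha=\alpha\beta\Lambda/2 .\tag{33}$$

The function $e^{s^2/\alpha\beta}\hat f$ is constant along the curves $|s|^{2-\alpha}=(2-\alpha)\gamma_\alpha t+\text{const}$. For $\alpha<2$ such curves leave $s=0$, where $\hat f=1$, at every instant. A continuous solution therefore equals $e^{-s^2/\alpha\beta}$ near $s=0$ at each $t>0$.

A probability distribution with Gaussian moments is Gaussian. If $\hat f$ is a characteristic function at time $t$, the equality thus holds for all $s$. Following the curves backwards, it must hold initially too. Every other initial momentum distribution loses positivity at once, and the exceptional one has the wrong temperature $2/\alpha\beta$.

The correct equation follows from (9) by a term-by-term kinetic limit, as in Ref. [18]. For $s>0$, Plancherel's theorem expresses $\int_0^\infty e^{-st}\,\mathrm{Tr}[\rho(t)F(P)e^{-iq\cdot X}]\,dt$ as the sum over $n$ of

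$$\int\frac{dx_0\cdots dx_n}{2\pi}\,\overline{u(p_0)}u(p_0+q)F(p_n)\prod_{j=1}^nK(x_{j-1}-x_j)\prod_{j=0}^n\overline{g(p_j,E_j+\tfrac{is}2)}\,g(p_j+q,E_j+\tfrac{is}2).$$

Replace $(\Gamma,s,q)$ by $(\epsilon\Gamma,\epsilon s,\epsilon q)$, multiply by $\epsilon$, and set $E_j=e_{p_j}+\epsilon v_j$. By (8), $\Sigma/\epsilon$ is bounded and converges as $\epsilon\to0$. The limit has imaginary part $-r(p)/2$, where

$$r(p)=\int W(p,p')\,dp',\qquad W(p,p')=2\pi J(e_p-e_{p'})\,m(p-p').\tag{34}$$

At fixed momenta $|\epsilon g|\le C/(1+|v_j|)$, so the $v_j$ integral tends to $2\pi/[s+r(p_j)+iq\cdot p_j]$. The inequality $\int|g(p,E+is/2)|^2dE\le2\pi/s$ dominates the momentum integrals and bounds the $n$th term by $C(2\pi\sup J/s)^n$. For large $s$ we may therefore sum the limits. The result is the Laplace transform of the collision series of

$$\partial_tf+p\cdot\nabla_Xf=\int\big[W(p',p)f(p')-W(p,p')f(p)\big]dp',\tag{35}$$

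with initial value $\delta(X)|u(p)|^2$. Since the expectation values are bounded, they converge against every integrable function of the rescaled time.

For $\kappa\to\infty$ the rate becomes $W=\Gamma m(p-p')\mu(p')/\mu(p)$, with $\mu=e^{-\beta p^2/4}$. Convolution with $m$ is the operator $\exp[-X_0^{-\alpha}(-\Delta_p)^{\alpha/2}]$. Let $X_0\to\infty$ at fixed $\Lambda$, which is the limit where the short-distance form of $G$ is exact. The collision term converges whenever $f/\mu$ is a Schwartz function of $p$, and (35) takes the form

$$\partial_tf+p\cdot\nabla_Xf=-\Lambda\left[\mu\,(-\Delta_p)^{\alpha/2}\frac f\mu-\frac f\mu\,(-\Delta_p)^{\alpha/2}\mu\right].\tag{36}$$

This is the fractional Kramers equation of the model, to all orders in $\beta$. At $\beta=0$ it describes the Lévy process of Ref. [5]. At $\alpha=2$ its right side is the Kramers operator $\Lambda\nabla_p\cdot(\nabla_p+\beta p)f$. For $\alpha<2$ its jump rates are proportional to $|p-p'|^{-d-\alpha}\mu(p')/\mu(p)$. They are nonnegative and in detailed balance with the Maxwell distribution $\mu^2$. An operator of this form was introduced in coordinate space by Brockmann and Sokolov [4]; here the Hamiltonian selects it, in momentum space.

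In summary, the random-matrix model of quantum Lévy processes can be solved at arbitrary coupling. Stable spreading of index $\alpha$ persists forever at infinite band width and temperature. When both are finite it gives way to normal diffusion, with the constant (29), and the momentum relaxes to an equilibrium whose tail (5) still records $\alpha$. The kinetic limit leads to Eq. (36) in place of the first-order equation. These results concern a particle without external potential, with $N\to\infty$ taken before $t\to\infty$. The effect of a potential, and a quantitative estimate of the crossover time, remain to be found.
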